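\documentclass[twocolumn,pra,aps]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Near-unit heralding efficiency and programmable waveform\\ from a hot-vapor source of single photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Four-wave mixing in hot vapor yields bright heralded photons that are resonant with atoms, but the vapor reabsorbs part of its own emission. We show theoretically how to remove this loss without cavities or narrow filters. In the weak-pump model of the rubidium ladder source, we prove that any spatially uniform drive loses at least a fraction $1/(d+5)$ of the photons at optical depth $d$. We then give an exact solution in which a tapered drive reduces the loss to natural decay plus a term exponentially small in $d$. At $d=9.3$, the intrinsic heralding efficiency exceeds 94.9\%, or 97.9\% if the two-photon Doppler shift is adjusted. In dense vapor, the taper also raises the rate at fixed noise, by a factor that grows without bound as the required efficiency approaches unity. A time-dependent drive produces any waveform with the highest efficiency that the vapor allows.
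\end{abstract}

\maketitle

\section{Introduction}

Atomic quantum memories and gates need single photons of matching frequency and bandwidth. A simple way to obtain them is four-wave mixing (FWM) on the $5S_{1/2}-5P_{3/2}-5D_{5/2}$ ladder of hot rubidium, introduced by Lee \textit{et al.}~\cite{Lee}. Davidson \textit{et al.}~\cite{Dav21} developed it into a multiplexed source with high rate, high signal-to-noise ratio (SNR), and a five-fold tunable duration. Their detected heralding efficiency peaked at 10.5\% near an optical depth (OD) of 5, and they suggested cavities as a way to raise it. A later version reached 24\%, with a peak cross-correlation of 202 at 200 kcps \cite{Dav23}.

Part of the loss is technical, and part is intrinsic: the atoms that direct the emission also reabsorb it. The intrinsic part has been calculated for a uniform drive, using the state-vector method \cite{Du,Dav21} and, most recently, Heisenberg--Langevin theory \cite{Liu}. The latter finds that thermal motion lowers the fraction of paired photons.

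Work on quantum memories shows that the shape of the atomic excitation matters. Gorshkov \textit{et al.}~\cite{G2,G3} related the optimal shape to time reversal and optimized it numerically in a Doppler-broadened gas, for excitations shared equally by all velocities. Their fit corresponds to an emission loss of about $9/d^2+5.8/d_0$, where $d$ is the OD and $d_0$ is the OD of the same atoms at rest. Ho \textit{et al.}~\cite{Ho} proposed writing a near-optimal exponential spin wave in cold atoms by pump absorption. Stevenson \textit{et al.}~\cite{Stevenson} found numerically that tailoring the spatial and spectral density of an ensemble removes reabsorption in a source rephased by a $\pi$ pulse. Pump profiles have also been used to shape slow-light bi-photons \cite{Zhao}.

Here we show that the ladder source can herald an excitation that is optimal in both position and velocity, using a continuous drive and an ordinary thermal vapor. The small wavelength mismatch of the ladder supplies the velocity dependence, and a taper of the drive supplies the position dependence. Table~\ref{tab} compares the resulting efficiency with a ceiling that we prove for all uniform drives. We also derive the gain in rate at fixed noise and extend the tunable duration to an arbitrary waveform. All results are analytic predictions for the light leaving the vapor, before optics and detectors. We report no experiment or simulation.

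\begin{table}[b]
\caption{\textbf{Bounds on the intrinsic heralding efficiency}, from Eqs.~\eqref{ceil}, \eqref{eff}, and \eqref{ult} with the rubidium parameters of Sec.~\ref{setup}. The adjusted rates are $b/\sigma=0.5$, $1$, and $1.5$ in the three rows.}
\label{tab}
\begin{tabular}{|c|c|c|c|c|}
\hline
OD & Uniform & Taper, & Taper, & Any atomic\\
$d$ & drive & bare atoms & adjusted $b$ & excitation\\
\hline
5 & $\le90.0\%$ & $\ge93.5\%$ & $\ge94.5\%$ & $\le98.8\%$\\
9.3 & $\le93.1\%$ & $\ge94.9\%$ & $\ge97.9\%$ & $\le99.4\%$\\
15 & $\le95.0\%$ & $\ge94.9\%$ & $\ge98.9\%$ & $\le99.6\%$\\
\hline
\end{tabular}
\end{table}

\section{Setup}\label{setup}

We consider the four-level scheme of Ref.~\cite{Dav21}. Counter-propagating pump and control fields drive $|1\rangle\to|2\rangle\to|4\rangle$ with a large intermediate detuning $\Delta_{\rm p}$. The decay $|4\rangle\to|3\rangle$ emits the idler, which is detected without spectral selection. It heralds the signal, emitted on $|3\rangle\to|1\rangle$. The amplitude decay rates are $\gamma$ for $|4\rangle$ and $\Gamma>0$ for $|2\rangle$ and $|3\rangle$.

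Let $x\in[0,1]$ be the depth in the cell, measured from the face where the signal exits. Our design variable is the two-photon drive $\Omega(x,t)\propto\Omega_{\rm p}\Omega_{\rm c}/\Delta_{\rm p}$. We call it \emph{uniform} if $\Omega=e^{iQx}\Omega(t)$, with any real phase mismatch $Q$ and any time dependence.

The signal Doppler shift $u=k_{\rm s}v$ may have any symmetric distribution with variance $\sigma^2$. Brackets denote the average over $u$, and we define
\begin{equation}
F(s)=\Big\langle\frac{1}{s+iu}\Big\rangle,\qquad d(\omega)=2\kappa\,{\rm Re}\,F(\Gamma-i\omega).
\end{equation}
Here $\kappa$ is the collective emission rate, which is proportional to the column density, and $e^{-d(\omega)}$ is the cell transmission. Thus $d=\max_\omega d(\omega)$ and $d_0=2\kappa/\Gamma$. For a thermal gas, $F(s)=\sqrt{\pi/2}\,\sigma^{-1}e^{s^2/2\sigma^2}{\rm erfc}(s/\sqrt2\sigma)$.

The two-photon Doppler shift is $-\epsilon u$, with $\epsilon=(k_{\rm c}-k_{\rm p})/k_{\rm s}$. For $\epsilon>0$, it defines a rate and an effective OD,
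\begin{equation}
b=\gamma/\epsilon,\qquad D=2\kappa F(b).
\end{equation}
Our designs assume $b>\Gamma$. For rubidium we take $\epsilon=0.0055$ and $(\gamma,\Gamma,\sigma)=2\pi\times(0.33,\,3.0,\,230)$ MHz. This gives $b=2\pi\times60$ MHz, $D=0.830\,d$, and $d_0=61.8\,d$. A velocity-dependent light shift from an auxiliary laser can reduce $\epsilon$ \cite{Reynaud,Fink}, so we also consider adjusted values of $b$.

We write $\psi(\tau)$ for the signal amplitude at a time $\tau$ after the herald. The probability of delivery within a coincidence window $\Delta\tau$ is $\eta(\Delta\tau)=\int_0^{\Delta\tau}|\psi|^2d\tau$, and the heralding efficiency is $\eta=\eta(\infty)$.

\section{Results}

We first establish the limit to be beaten. Every uniform drive obeys
\begin{equation}
1-\eta\ge\frac{1}{d+5},\label{ceil}
\end{equation}
whatever its detuning, pulse shape, and phase mismatch, and for any $\epsilon$. The usual operating point can lie far below this ceiling. For a resonant, phase-matched, continuous drive in a thermal gas, $\eta\to bF(b)$ as $d\to\infty$. This limit is only 27\% in rubidium, in line with the decline at high OD observed in Ref.~\cite{Dav21}.

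Our main result concerns the resonant continuous drive
\begin{equation}
\Omega(x)=\Omega_0e^{-Dx/2}.\label{taper}
\end{equation}
It heralds the photon
\begin{equation}
\psi=\frac{\varphi-e^{-D/2}\,\mathcal T\varphi}{\sqrt{1-e^{-D}}},\qquad
\varphi(\tau)=\sqrt{2b}\,e^{-(b+\Gamma)\tau},\label{wave}
\end{equation}
where $\mathcal T$ denotes linear transmission through the cell and has norm at most one. In a thick cell the photon is therefore a pure exponential, with no Doppler dephasing or ringing, and $\eta\to b/(b+\Gamma)$. At every OD,
\begin{equation}
\eta\ge\Big(1-\frac{\Gamma}{b}\Big)\big(1-e^{-D}\big).\label{eff}
\end{equation}
The delivery is also prompt:
\begin{equation}
1-\eta(\Delta\tau)\le\frac{\Gamma}{b}+5e^{-D}\quad\text{for}\quad\Delta\tau=\frac{D}{2b}.\label{prompt}
\end{equation}

Little room is left for improvement, since any single excitation of the vapor, however prepared, satisfies
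\begin{equation}
1-\eta\ge\max\Big\{e^{-d},\ \frac{4}{d_0+4}\Big\}.\label{ult}
\end{equation}
In a thermal gas with $\Gamma\ll b\ll\sigma$, we have $D\to d$, and the taper attains the first bound. At high OD, the choice $b=\kappa/\ln d_0\ge\sigma$ gives $1-\eta\le(1+2\ln d_0)/d_0$, within a logarithm of the second.

We next examine the trade-off between rate and noise under continuous driving. Let $N_{\rm i}$ and $N_{\rm s}$ be the idler and signal fluxes. The rate of delivered photons is $R=N_{\rm i}\eta(\Delta\tau)$. We measure the SNR over the whole window, by the coincidence-to-accidentals ratio ${\rm CAR}=\eta(\Delta\tau)/(N_{\rm s}\Delta\tau)$. The product $R\cdot{\rm CAR}$ is independent of the drive power. Suppose that an application requires $\eta(\Delta\tau)\ge1-\zeta$, with $\zeta\le1/e$. Every uniform drive that meets this requirement has
\begin{equation}
R\cdot{\rm CAR}\le e\,\zeta\kappa.\label{rateU}
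\end{equation}
As $\kappa\to\infty$ at fixed $\zeta$, $\sigma$, and $\Gamma$, the taper with adjusted $b$ meets it with
\begin{equation}
R\cdot{\rm CAR}\ge[1-o(1)]\,\frac{4(1-\zeta)^2}{\ln^2(5/\zeta)}\,\kappa.\label{rateT}
\end{equation}
For the same column density and noise, the gain in rate thus diverges as $\zeta\to0$. It is at least 3.7 for $\zeta=1\%$ and at least 20 for $\zeta=0.1\%$. These figures hold against all uniform drives. The standard phase-matched drive needs $\Delta\tau\simeq1/(\pi^2\zeta^2\kappa)$ even without Doppler broadening or natural decay. Against it, the gain is about 7 for $\zeta=5\%$ and about 100 for $\zeta=1\%$.

We now allow the drive to vary in time. Choose any normalized waveform $f(\tau)$ supported on a finite interval of $\tau\ge0$, with spectrum $\hat f(\omega)=\int f e^{i\omega\tau}d\tau$ and mean time $\bar\tau=\int\tau|f|^2d\tau$. Apply
\begin{align}
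\Omega(x,t)&=\Omega_0\,e^{-(\gamma-\epsilon\Gamma)t}\,h(x,-\epsilon t),\label{drive}\\
h(x,\tau)&=\int\frac{d\omega}{2\pi}\,\hat f(\omega)\,e^{-i\omega\tau-\kappa xF(\Gamma-i\omega)^*}.\label{h}
\end{align}
An idler detected at $t\ge0$ then heralds a photon in the mode $f(\tau-\epsilon t)$ with probability
\begin{equation}
\eta_f\ge1-2\Gamma(\bar\tau+\epsilon t)-\int\frac{d\omega}{2\pi}|\hat f(\omega)|^2e^{-d(\omega)}.\label{shape}
\end{equation}
Moreover, \emph{no single excitation of the vapor emits into that mode with a higher probability}. Optimizing over $f$ therefore approaches the highest efficiency allowed at the given OD. Idlers detected at $t<0$ herald the same waveform with its leading part removed, and discarding them costs only rate. In rubidium, the drive varies about 180 times more slowly than the photon, so MHz modulation shapes a nanosecond wave packet.

The photons are also well suited to multiplexing, because $\varphi$ depends on neither density nor temperature. Two tapered channels with equal $b$ have a Hong-Ou-Mandel visibility
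\begin{equation}
V\ge1-4e^{-D}\label{hom}
\end{equation}
at low rate and with ideal timing, where $D$ is the smaller of their effective ODs. This is 99.8\% for bare atoms at $d=9.3$. Shaping further reduces the sensitivity to detector jitter, which limited $V$ in Ref.~\cite{Dav21}. A relative displacement $\delta t$ lowers the squared overlap of two exponentials in first order, to $e^{-2(b+\Gamma)|\delta t|}$. For a smooth mode $f$ of rms bandwidth $B$, it remains at least $1-B^2\delta t^2$.

Finally, the vapor can produce the required drive pattern by itself. Let a weak plane-wave pump enter at $x=0$ with an angle of incidence $\alpha$, and collect the signal in the specular direction. Let the control be strong, with $\theta=\Omega_{\rm c}/\Delta_{\rm p}\ll1$, and align the beams such that
\begin{equation}
\bm k_{\rm p}+\bm k_{\rm c}=-\theta^2(\bm k_{\rm p}+\bm k_{\rm s}).\label{geom}
\end{equation}
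This is phase matched for $\sin^2\alpha\simeq\epsilon_0/2\theta^2$, where $\epsilon_0=0.0055$ is the bare mismatch. The light shift then turns the two-photon line into a compressed copy of the signal line, with $\epsilon=\theta^2$. In the large-detuning limit, absorption and dispersion of the pump generate exactly the profile \eqref{taper}, or \eqref{drive} for a modulated pump. This holds at every density and temperature.

\section{Model}

We use the one-dimensional Maxwell--Bloch equations at lowest order in the drive, neglecting the light transit time. The proofs are given in the Supplementary Material.

The two-photon coherence $A(x,u,t)=\rho_{41}$ obeys
\begin{equation}
\partial_tA=-(\gamma-i\epsilon u)A+\Omega(x,t).\label{A}
\end{equation}
Write $(X,Y)=\int_0^1\langle X^*Y\rangle dx$ and $\|X\|^2=(X,X)$. The idler field is proportional to the phase-matched sum of the atomic operators $|3\rangle\langle4|$. Its flux is $N_{\rm i}=\kappa_{\rm i}\|A\|^2$, where $\kappa_{\rm i}$ is the analog of $\kappa$ for the upper transition. Its detection creates one excitation in $|3\rangle$ with amplitude $P_0=A/\|A\|$. This amplitude and the signal field $E$ then evolve as \cite{G3}
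\begin{equation}
\partial_\tau P=-(\Gamma+iu)P-\sqrt\kappa E,\quad
\partial_xE=-\sqrt\kappa\langle P\rangle,\label{MB}
\end{equation}
with $E(1,\tau)=0$ and $\psi(\tau)=E(0,\tau)$. The solution is
\begin{equation}
\hat\psi(\omega)=\sqrt\kappa\int_0^1\!dx\,\Big\langle\frac{P_0}{\Gamma+iu-i\omega}\Big\rangle e^{-\kappa xF(\Gamma-i\omega)}.
\end{equation}
For a uniform drive, the bracket is proportional to $\chi^{(3)}$ and the integral gives the phase-matching factor. We thus recover the weak-pump bi-photon wavefunction of Refs.~\cite{Du,Dav21}, here with its absolute normalization.

As in Ref.~\cite{Liu}, the signal flux also contains unpaired fluorescence. Decay from $|4\rangle$ at the partial rate $\Gamma_{43}$ maintains a population $\rho_{33}=\Gamma_{43}|A|^2/2\Gamma$. Each layer emits a flux $\kappa\langle\rho_{33}\rangle dx$, which is attenuated on its way out. For a closed lower transition and equal polarization factors, $\kappa/\kappa_{\rm i}=(\lambda_{\rm s}/\lambda_{\rm i})^2\,2\Gamma/\Gamma_{43}$. Hence $N_{\rm s}=(\eta+\xi)N_{\rm i}$, with
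\begin{equation}
\xi=\frac{\lambda_{\rm s}^2}{\lambda_{\rm i}^2}\int_0^1\!dx\int\!d\omega\,\Big\langle\frac{(\Gamma/\pi)|P_0|^2}{\Gamma^2+(\omega-u)^2}\Big\rangle e^{-xd(\omega)}\le\frac{\lambda_{\rm s}^2}{\lambda_{\rm i}^2}.\label{xi}
\end{equation}

\section{Discussion}

The mechanism is a photon echo. An atom that spends a time $T$ in $|4\rangle$ acquires a phase $\epsilon uT$. After the herald, the much larger Doppler shift of the lower transition unwinds this phase in a time $\epsilon T$. Such rephasing is known from tri-level echoes \cite{Mossberg}, and time reversal with temporal compression is known from echo memories \cite{MK,MT,MM}. Here the idler detection takes the place of the rephasing pulse. Under continuous driving, the amplitude for a dwell time $T$ is $e^{-\gamma T}$. Together with the taper, this makes the heralded state the exact time reverse of an absorbed exponential photon.

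The taper need not be accurate. If the actual heralded state has a squared overlap $O$ with the ideal one, Eq.~\eqref{eff} holds with an extra factor $O$. In a thick cell, the half-Gaussian profile $e^{-D^2x^2/8}$ gives $O=2\sqrt\pi\,e\,{\rm erfc}^2(1/\sqrt2)=0.97$. This suggests a simple test: let the collection axis cross Gaussian drive beams at the exit window.

A drive far from two-photon resonance excites all velocities equally. It gives $O=bF(b)\ge b^2/(b^2+\sigma^2)$, where $b$ is now a free parameter set by the taper. Since $O\to1$ for $b\gg\sigma$, the gain in Eq.~\eqref{rateT} is also available without an auxiliary laser, and in telecom ladders with $\epsilon<0$.

For the peak SNR used in Ref.~\cite{Dav21}, Eq.~\eqref{wave} gives $|\psi(0)|^2=2b\tanh(D/4)$, and hence
\begin{equation}
R\,[g^{(2)}_\text{s-i}]_{\max}\ge\frac{2b\,\eta}{\eta+\xi}\tanh\frac D4
\end{equation}
for $R=\eta N_{\rm i}$. This is at least $3.5\times10^8\ {\rm s^{-1}}$ for bare atoms at $d=9.3$. The value measured in Ref.~\cite{Dav23} is $4\times10^7\ {\rm s^{-1}}$, but it includes technical losses, so the ratio is not a predicted gain. The improvements that we prove concern the efficiency and the SNR of the whole wave packet.

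Several conditions must be met in an experiment. The model assumes isolated transitions, as obtained by optical pumping to a stretched state, and it omits saturation and radiation trapping. It requires $\Delta_{\rm p}\gg\sigma$ and a two-photon laser linewidth well below $\gamma$. The drive must vary little over the distance $v/\gamma\approx90\ \mu$m that an excited atom travels, which calls for wider beams than those of Ref.~\cite{Dav21}. The excited layer must be much shorter than $c/2b$, which is 40 cm for bare atoms. The self-shaping geometry is the most demanding. It needs $\Delta_{\rm p}\gg\sigma^2/b$, a control of $\Omega_{\rm c}\approx0.07\Delta_{\rm p}$ at $\alpha=45^\circ$, and a light shift that is uniform to better than $\gamma$.

In summary, a tapered drive removes the reabsorption limit of the hot-vapor ladder source. Within the weak-pump model, it exceeds the efficiency ceiling of all uniform drives and, at high OD, their limit on rate at fixed noise. Its time-dependent form delivers any chosen waveform at the optimal efficiency.

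\clearpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\Large\textbf{Supplementary material}\end{center}

\section{Limits of a uniform drive}\label{S1}

Equations~\eqref{MB} give $\partial_\tau\|P\|^2=-2\Gamma\|P\|^2-|\psi|^2$, and therefore
\begin{equation}
1-\eta=2\Gamma\int_0^\infty\|P\|^2d\tau.\label{bal}
\end{equation}
Set $z=1-x$. By Eq.~\eqref{A}, a uniform drive heralds a state $P_0=e^{-iQz}w(u)$ with $\langle|w|^2\rangle=1$. The bounds below hold for every $w$, and hence for every herald time.

\medskip\noindent\textbf{Efficiency}

Abbreviate $F=F(\Gamma-i\omega)$ and $G=\langle w/(\Gamma+iu-i\omega)\rangle$, and put $\mu=\kappa F-iQ$ and $n(z)=1-e^{-\mu z}$. The Fourier transform of Eqs.~\eqref{MB} over $\tau>0$ gives
\begin{equation}
\hat E=\frac{\sqrt\kappa G}{\mu}e^{-iQz}n(z),\quad
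\hat P=e^{-iQz}\frac{w-m\,n(z)}{\Gamma+iu-i\omega},\label{sol}
\end{equation}
where $m=\kappa G/\mu$. Let $r={\rm Re}\,\mu=d(\omega)/2>0$. We claim that, for all complex $w$ and $m$,
\begin{equation}
\int_0^1|w-m\,n(z)|^2dz\ge\frac{|w|^2}{5+2r}.\label{lem}
\end{equation}

To prove this, define $K(z)=\int_0^z|n|^2$ and $S=K(1)-|\int_0^1n|^2$. The minimum of the left-hand side over $m$ is $|w|^2S/K(1)$. We use the identity
\begin{equation}
n(z)=n(y)+e^{-\mu y}n(z-y),\qquad 0\le y\le z,
\end{equation}
twice. First, since $S$ is the variance of $n$,
\begin{align}
S&=\iint_{0<y<z<1}|n(z)-n(y)|^2dy\,dz\nonumber\\
&=\int_0^1e^{-2ry}K(1-y)\,dy.
\end{align}
Second, the identity implies $|n(z)|^2\le2|n(y)|^2+2|n(z-y)|^2$. Integrating over $y\in(0,z)$ gives $zK'(z)\le4K(z)$. Thus $K(z)/z^4$ is non-increasing, and $K(1-y)\ge(1-y)^4K(1)$. With $e^{-y}\ge1-y$, we obtain
\begin{equation}
S\ge K(1)\int_0^1(1-y)^{4+2r}dy=\frac{K(1)}{5+2r},
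\end{equation}
which proves Eq.~\eqref{lem}.

Parseval's theorem in Eq.~\eqref{bal}, together with $2r\le d$, now gives
\begin{equation}
1-\eta\ge\frac{1}{d+5}\Big\langle|w|^2\!\int\!\frac{(\Gamma/\pi)\,d\omega}{\Gamma^2+(u-\omega)^2}\Big\rangle=\frac1{d+5}.
\end{equation}
This is Eq.~\eqref{ceil}.

\medskip\noindent\textbf{High-OD limit of the resonant drive}

Take $Q=0$, $w\propto1/(b-iu)$, and a thermal gas. Substituting $\omega=\kappa y$ in Eq.~\eqref{sol} gives
\begin{equation}
\eta=\int\frac{dy}{2\pi}\,|G/F|^2\,|1-e^{-\kappa F}|^2.
\end{equation}
For $y\ne0$, we have $\kappa F\to i/y$ and $G/F\to\langle w\rangle$ as $\kappa\to\infty$. Both $G/F$ and $\omega F$ are bounded, so the integrand is dominated by a multiple of $\min(1,y^{-2})$. Since $\int4\sin^2(1/2y)\,dy=2\pi$, we get $\eta\to|\langle w\rangle|^2$. By symmetry of the distribution,
\begin{equation}
F(b)=\Big\langle\frac1{b-iu}\Big\rangle=\Big\langle\frac{b}{b^2+u^2}\Big\rangle,\label{Fb}
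\end{equation}
and so $|\langle w\rangle|^2=bF(b)$. Jensen's inequality applied to Eq.~\eqref{Fb} also gives
\begin{equation}
\frac{b^2}{b^2+\sigma^2}\le bF(b)\le1.\label{jensen}
\end{equation}

\medskip\noindent\textbf{Coincidence window}

Consider the rear layer $0<z<y$, which initially holds an excitation probability $y$. Let $W(\tau)$ be its content and $J(\tau)$ the probability that has left it as signal light. Probability balance gives $W\le y-J$. The Cauchy--Schwarz inequality gives
\begin{equation}
J'=|E|^2_{z=y}\le\kappa yW\le\kappa y(y-J).
\end{equation}
Hence $y-J\ge ye^{-\kappa y\tau}$. The cell has emitted at most $1-y+J$, so $\zeta\ge ye^{-\kappa y\Delta\tau}$. Choosing $y=e\zeta$ yields $\Delta\tau\ge1/(e\zeta\kappa)$. Since
\begin{equation}
R\cdot{\rm CAR}=\frac{\eta(\Delta\tau)^2}{(\eta+\xi)\,\Delta\tau}\le\frac1{\Delta\tau},\label{RC}
\end{equation}
Eq.~\eqref{rateU} follows.

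For $Q=\sigma=\Gamma=0$, Eqs.~\eqref{MB} have the familiar Bessel solution $P=J_0(2\sqrt{\kappa\tau z})$. The undelivered probability is then $J_0^2+J_1^2$, evaluated at $2\sqrt{\kappa\Delta\tau}$. Its asymptote $1/(\pi\sqrt{\kappa\Delta\tau})$ gives the window quoted after Eq.~\eqref{rateT}.

\section{Optimal drive for a given waveform}\label{S2}

We apply the time-reversal method of Refs.~\cite{G2,G3}, keeping the velocity dependence of the excitation. For any normalized $f$ on $\tau>0$, define $h$ by Eq.~\eqref{h} and
\begin{equation}
U(x,u,\tau)=\sqrt\kappa\int_\tau^\infty e^{-(\Gamma-iu)(\tau'-\tau)}h(x,\tau')\,d\tau'.\label{U}
\end{equation}
Then $h(0,\tau)=f(\tau)$, $\|U\|\to0$ as $\tau\to\infty$, and $\hat U=\sqrt\kappa\,\hat h/(\Gamma+i\omega-iu)$. It follows that
\begin{equation}
\partial_\tau U=(\Gamma-iu)U-\sqrt\kappa h,\quad
\partial_xh=-\sqrt\kappa\langle U\rangle.\label{adj}
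\end{equation}
Combining these with Eqs.~\eqref{MB},
\begin{align}
\partial_\tau(U,P)&=\int_0^1\partial_x(h^*E)\,dx=-f^*\psi,\\
\partial_\tau\|U\|^2&=2\Gamma\|U\|^2+|h(1,\tau)|^2-|f|^2.\label{Ubal}
\end{align}
Writing $U_0=U|_{\tau=0}$ and integrating, we find
\begin{align}
\int_0^\infty f^*\psi\,d\tau&=(U_0,P_0),\label{proj}\\
\|U_0\|^2&=\int_0^\infty e^{-2\Gamma\tau}\big[|f|^2-|h(1,\tau)|^2\big]d\tau.\label{norm}
\end{align}
By Eq.~\eqref{proj}, the probability of emission into $f$ is at most $\|U_0\|^2$, with equality for $P_0\propto U_0$. A state whose squared overlap with this optimum is $O$ has $\eta\ge O\|U_0\|^2$.

It remains to show that the source prepares the optimum. Equation~\eqref{A} gives $A=\int_{-\infty}^te^{-(\gamma-i\epsilon u)(t-t')}\Omega(x,t')\,dt'$. We insert the drive \eqref{drive}, substitute $\tau'=-\epsilon t'$, and compare with Eq.~\eqref{U}:
\begin{equation}
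A(x,u,t)=\frac{\Omega_0}{\epsilon\sqrt\kappa}\,e^{-(\gamma-\epsilon\Gamma)t}\,U(x,u,-\epsilon t).\label{AU}
\end{equation}
By time translation, $U(x,u,-\epsilon t)$ is the function $U_0$ of the waveform $f(\tau-\epsilon t)$. The heralded state is therefore optimal for that waveform. Equation~\eqref{shape} follows from Eq.~\eqref{norm}, using $e^{-2\Gamma\tau}\ge1-2\Gamma\tau$ in the first term and Parseval's theorem in the second. Waveforms of finite duration are dense, so the supremum over $f$ equals the supremum of $\eta$ over all states.

\medskip\noindent\textbf{Bounds for an arbitrary excitation}

The functions $e^{\pm\kappa F(\Gamma-i\omega)}$ are bounded and analytic for ${\rm Im}\,\omega>0$, so they are causal filters. Their complex conjugates are filters whose output depends only on present and later inputs. Consequently, $f$ on $\tau>0$ is recovered from $h(1,\tau)$ on $\tau>0$ by a filter of norm at most $e^{d/2}$, and
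\begin{equation}
\int_0^\infty|h(1,\tau)|^2d\tau\ge e^{-d}.
\end{equation}
Integrating Eq.~\eqref{Ubal} and dropping the positive term $2\Gamma\|U\|^2$ gives $\|U_0\|^2\le1-e^{-d}$. The choice $f=\psi/\sqrt\eta$ in Eq.~\eqref{proj} then shows that $\eta\le1-e^{-d}$.

The second bound in Eq.~\eqref{ult} is the usual cooperativity estimate. Since $|\psi|^2\le\kappa\|P\|^2$, Eq.~\eqref{bal} gives $\eta\le(1-\eta)d_0/4$.

\section{The continuous taper}\label{S3}

For the drive \eqref{taper}, the steady state of Eq.~\eqref{A}, normalized using Eq.~\eqref{Fb}, is
\begin{equation}
P_0=\mathcal N\sqrt{2\kappa b}\,\frac{e^{-Dx/2}}{b-iu},\qquad\mathcal N=(1-e^{-D})^{-1/2}.\label{P0}
\end{equation}
Consider the pair
\begin{equation}
E=\mathcal N e^{-Dx/2}\varphi(\tau),\qquad P=\frac{\sqrt\kappa\,E}{b-iu}.
\end{equation}
It has the initial value \eqref{P0}. It solves the first of Eqs.~\eqref{MB} because $(\partial_\tau+\Gamma+iu)P=-(b-iu)P$. It solves the second because $D/2=\kappa F(b)$. Its only defect is an incoming field $\mathcal Ne^{-D/2}\varphi$ at $x=1$. Subtracting the response of an unexcited cell to that field restores the boundary condition and gives Eq.~\eqref{wave}.

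\medskip\noindent\textbf{Efficiency and window}

Take $f=\sqrt{2(b-\Gamma)}\,e^{-(b-\Gamma)\tau}$. For $\tau>0$, Eqs.~\eqref{adj} are solved by $h=e^{-Dx/2}f$ and $U=\sqrt\kappa h/(b-iu)$. Thus $P_0\propto U_0$, and Eq.~\eqref{norm} gives $\|U_0\|^2=(1-\Gamma/b)(1-e^{-D})$. This proves Eq.~\eqref{eff}.

The function $\psi_0=e^{\Gamma\tau}\psi$ is the output of Eqs.~\eqref{MB} with $\Gamma=0$, so its norm is at most one. By Eq.~\eqref{proj}, its component along the unit vector $\sqrt{2b}\,e^{-b\tau}$ is $\sqrt{1-e^{-D}}$. The orthogonal remainder therefore has norm at most $e^{-D/2}$. Since $|\psi|\le|\psi_0|$,
\begin{equation}
\eta-\eta(\Delta\tau)\le\big(e^{-b\Delta\tau}+e^{-D/2}\big)^2.
\end{equation}
Setting $\Delta\tau=D/2b$ and adding Eq.~\eqref{eff} proves Eq.~\eqref{prompt}.

For $b=\kappa/\ln d_0\ge\sigma$, Eq.~\eqref{jensen} gives $D\ge\kappa/b=\ln d_0$. Also $\Gamma/b=2\ln d_0/d_0$. Equation~\eqref{eff} then yields the bound stated after Eq.~\eqref{ult}.

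\medskip\noindent\textbf{Rate at fixed noise}

Fix $D>\ln(5/\zeta)$. For large $\kappa$, continuity provides $b>\Gamma$ with $2\kappa F(b)=D$. As $\kappa\to\infty$, Eq.~\eqref{jensen} forces $b\to\infty$ and $b=[1+o(1)]\,2\kappa/D$. By Eq.~\eqref{prompt}, the delivery requirement is eventually met with
\begin{equation}
\Delta\tau=\frac{D}{2b}=[1+o(1)]\,\frac{D^2}{4\kappa}.
\end{equation}
In this limit $|P_0|^2\le2\mathcal N^2\kappa/b$ stays bounded, while $e^{-xd(\omega)}\to0$ for every $x>0$ and every $\omega$. Dominated convergence in Eq.~\eqref{xi} gives $\xi\to0$. Inserting these limits in Eq.~\eqref{RC} and letting $D\downarrow\ln(5/\zeta)$ proves Eq.~\eqref{rateT}.

The velocity-independent state with the same taper converges to $P_0$ in norm, since $O=bF(b)\to1$. It is also bounded, and the map from $P_0$ to $\psi$ is a contraction. The same conclusion therefore holds for it.

\medskip\noindent\textbf{Visibility}

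By Eq.~\eqref{wave}, the sine of the angle between $\psi$ and $\varphi$ is at most $e^{-D/2}$. This sine is the trace distance between the normalized photons. The triangle inequality for two channels gives $\sqrt{1-V}\le2e^{-D/2}$, which is Eq.~\eqref{hom}.

The squared overlap of $f$ with its copy displaced by $\delta t$ is the mean of $\cos[(\omega-\omega')\delta t]$ over two independent frequencies drawn from $|\hat f|^2/2\pi$. The inequality $\cos y\ge1-y^2/2$ bounds it below by $1-B^2\delta t^2$.

\section{Self-shaping geometry}\label{S4}

We treat plane waves in a slab, with a real, undepleted control that does not couple to $|3\rangle$. We take equal dipole moments for the pump and signal transitions. In the specular geometry their path lengths are also equal, so both have the same $\kappa$. With $\bm q=\bm k_{\rm p}+\bm k_{\rm c}$ and two-photon detuning $\delta$, the weak-pump equations are
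\begin{align}
\partial_t\rho_{21}&=-\Gamma_{21}\rho_{21}+i\Omega_{\rm p}+i\Omega_{\rm c}A,\nonumber\\
\partial_tA&=-(\gamma-i\delta+i\bm q\cdot\bm v)A+i\Omega_{\rm c}\rho_{21},\\
\partial_x\Omega_{\rm p}&=i\kappa\langle\rho_{21}\rangle,\nonumber
\end{align}
where $\Gamma_{21}=\Gamma-i\Delta_{\rm p}+i\bm k_{\rm p}\cdot\bm v$. We eliminate $\rho_{21}$ adiabatically, using
\begin{equation}
\frac{\Omega_{\rm c}^2}{\Gamma_{21}}=i\theta^2\Delta_{\rm p}+\theta^2(\Gamma+i\bm k_{\rm p}\cdot\bm v)+O\Big(\frac{\theta^2\sigma^2}{\Delta_{\rm p}}\Big).
\end{equation}
We tune $\delta$ to the light shift $\theta^2\Delta_{\rm p}$, absorb the one-photon refraction into $\bm k_{\rm p}$, and set $\Omega=-i\theta\Omega_{\rm p}$. For $\Delta_{\rm p}\to\infty$, and dropping relative corrections of order $\theta^2$,
\begin{align}
\partial_tA&=-\big[\gamma+\theta^2\Gamma+i(\bm q+\theta^2\bm k_{\rm p})\cdot\bm v\big]A+\Omega,\label{Aself}\\
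\partial_x\Omega&=-\theta^2\kappa\langle A\rangle.\label{Oself}
\end{align}

Under condition \eqref{geom}, $(\bm q+\theta^2\bm k_{\rm p})\cdot\bm v=-\theta^2u$. Equation~\eqref{Aself} is then Eq.~\eqref{A} with $\epsilon=\theta^2$ and with $\gamma$ replaced by $\gamma+\epsilon\Gamma$. It is solved by Eqs.~\eqref{drive} and \eqref{AU}. For that pair, the second of Eqs.~\eqref{adj} reads $\partial_x\Omega=-\epsilon\kappa\langle A\rangle$, which is Eq.~\eqref{Oself}. An incident envelope $\Omega_0e^{-\gamma t}f(-\epsilon t)$ thus evolves into the optimal drive. For a constant pump, Eqs.~\eqref{Aself} and \eqref{Oself} give $\partial_x\Omega=-\kappa F(b)\Omega$ with $b=\Gamma+\gamma/\theta^2$, which is the taper \eqref{taper}.

We finally verify phase matching. We take $k_{\rm p}=k_{\rm s}=k$ and $k_{\rm c}=k_{\rm i}=(1+\epsilon_0)k$, neglecting the detuning and refraction, which are small compared with $\epsilon_0k$. The specular wavevectors are
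\begin{equation}
\bm k_{\rm p,s}=k\,(\pm\hat{\bm x}\cos\alpha+\hat{\bm y}\sin\alpha),
\end{equation}
and condition \eqref{geom} gives $\bm q=-2\theta^2k\sin\alpha\,\hat{\bm y}$. The vectors $\bm k_{\rm c}=\bm q-\bm k_{\rm p}$ and $\bm k_{\rm i}=\bm q-\bm k_{\rm s}$ are then mirror images of each other. Both have the required length when
\begin{equation}
(1+\epsilon_0)^2=1+4\theta^2(1+\theta^2)\sin^2\alpha,
\end{equation}
that is, when $\sin^2\alpha\simeq\epsilon_0/2\theta^2$.

\end{document}
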